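\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\BFS}{\mathrm{BFS}}
\newcommand{\Last}{\mathtt{Last}}
\newcommand{\FTBFS}{\mbox{\tt FT-BFS}}
\newcommand{\runin}[1]{\par\medskip\noindent{\em #1}}

\begin{document}

\title{Fault Tolerant BFS Structures:\\
A Short Proof of the Reinforcement-Backup Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the tradeoff, due to Parter and Peleg, between two ways of protecting a BFS tree. A $(b,r)$ \FTBFS\ structure is a subgraph made of $r$ \emph{reinforced} edges, which cannot fail, and $b$ ordinary \emph{backup} edges, that preserves all distances from a source after any one unreinforced edge fails. Parter and Peleg proved that for every $\epsilon\in(0,1]$, every $n$-vertex graph has such a structure with $r=O(\epsilon^{-1}n^{1-\epsilon}\log n)$ and $b=O(\min\{\epsilon^{-1}n^{1+\epsilon}\log n,\,n^{3/2}\})$. We obtain these bounds without either factor $\epsilon^{-1}$. The reinforced edges are chosen by one threshold rule that inspects only the BFS tree, and the analysis consists of three elementary lemmas. A proof of the nearly matching lower bound is included.
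\end{abstract}

\section{Introduction}

\runin{Background and Motivation.}
A network that delivers messages from a source along shortest paths needs only a BFS tree, until a link fails. One remedy is to keep spare links. For exact distances this is expensive: tolerating a single failure takes $\Theta(n^{3/2})$ edges in the worst case \cite{PP13}. Another remedy is to make all $n-1$ tree links immune to failure. Parter and Peleg \cite{PP15} proposed combining the two, and showed that for $0<\epsilon\le 1/2$, about $n^{1-\epsilon}$ reinforced edges bring the number of backup edges down to about $n^{1+\epsilon}$.

Their main theorem \cite[Thm.~3.1]{PP15} states the upper bound in two forms. For every graph, source and $\epsilon\in(0,1]$, one can construct a $(b,r)$ \FTBFS\ structure with
\begin{equation}\label{eq:old1}
r=O(\epsilon^{-1}n^{1-\epsilon}\log n),\qquad
b=O(\min\{\epsilon^{-1}n^{1+\epsilon}\log n,\ n^{3/2}\}),
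\end{equation}
and, writing $\epsilon'=\epsilon+\log(\epsilon^{-1}\log n)/\log n$, one with
\begin{equation}\label{eq:old2}
r=O(n^{1-\epsilon}),\qquad
b=O(\min\{(\epsilon')^{-1}n^{1+\epsilon'}\log n,\ n^{3/2}\}).
\end{equation}
The proof is long. Most of it is spent on the ways in which replacement paths leading to different targets can intersect.

\runin{Our Contributions.}
We show that these intersections need not be examined. For every integer $k\ge1$, a two-step algorithm constructs a structure with
\[
r\le n\lceil\log n\rceil/k,\qquad b=O(\min\{nk\log n,\ n^{3/2}\})
\]
(Theorem~\ref{thm:main}). This gives both (\ref{eq:old1}) and (\ref{eq:old2}), and removes the factors $\epsilon^{-1}$ (Corollary~\ref{cor:eps}). The proof uses no outside result. In particular, the $O(n^{3/2})$ bound, which \cite{PP15} imports from \cite{PP13}, follows here from the same lemma as the tradeoff.

One point about the statement should be made explicit. The abstract of \cite{PP15} quotes $r=O(n^{1-\epsilon})$ together with the value of $b$ in (\ref{eq:old1}). This omits a factor $\epsilon^{-1}\log n$ that appears in the theorem stated and proved in that paper. Our result concerns the theorem, and we do not prove the combination quoted in the abstract.

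\runin{Techniques and proof outline.}
Fix a target $v$, and let the failing edge range over a segment of the tree path to $v$. Cut each replacement path at its last visit to the BFS layer in which the segment ends. The rest of the path misses the entire segment, so it depends only on the vertex at which it was cut. If that vertex lies outside the subtree rooted at the top of the segment, then the whole path misses the segment, and there is only one such path. Thus the segment costs $v$ at most one backup edge for each vertex of that subtree in that layer, plus one.

It is therefore natural to reinforce a tree edge when the relevant layer is wide. We take the segments to be the paths on which the subtree size lies between the same two powers of $2$. There are $O(\log n)$ size classes. In each class, every target pays for at most $k$ backup edges, and every reinforced edge owns $k$ vertices that no other edge of the class owns.

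For comparison, the proof in \cite{PP15} distinguishes two kinds of interference between detours. It handles the first in $O(1/\epsilon)$ rounds, each of which sorts the paths into three types, and analyzes the rounds by an expansion argument. For the second, it overlays a geometric partition of each shortest path on a heavy-path decomposition, selects well-separated segments, and bounds the volume of their detours. Of these ingredients we keep only a decomposition of the tree into paths.

\runin{Related Works.}
The model and the tradeoff are due to Parter and Peleg \cite{PP15}, and we know of no other earlier proof of the tradeoff. From their paper \cite{PP13} we take the construction as a union of BFS trees with consistent tie-breaking. We also take the idea that two detours to one target coincide once they meet (see also \cite[Claim~4.6]{PP15}). Lemma~\ref{lem:layer} applies this idea to a single layer of a single subtree.

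The use of a path decomposition for this problem comes from \cite{PP15}, which follows Sleator and Tarjan \cite{ST83} and Baswana and Khanna \cite{BK10}. Grouping vertices by the logarithm of their subtree size is a standard variant \cite{HT84,CV88}. Cutting at a small BFS layer is also classical; see, e.g., \cite{ET75}. Arguments that count the replacement paths to one target appear in single-source distance oracles \cite{GS18,BCFS21}, and structures tolerating several failures are studied in \cite{P15,BGPV17}. These works concern the setting without reinforcement.

\runin{Discussion.}
The reinforced edges depend only on the BFS tree, so they can be chosen without looking at the other edges of the graph. The upper bound proof never traverses a path backwards, and it applies unchanged to directed graphs. For $\sqrt n\le r\le n/5$, the worst-case number of backup edges lies between $\Omega(n^2/r)$ and $O(n^2\log^2 n/r)$. We leave this gap open.

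\section{Preliminaries and Notation}

Let $G=(V,E)$ be an unweighted undirected graph with $n\ge2$ vertices and a source $s$. Vertices unreachable from $s$ play no role, so we assume that $G$ is connected. Logarithms are to base $2$. The subpath of a path $P$ from $x$ to $y$ is denoted $P[x,y]$.

\begin{definition}[\cite{PP15}]
A $(b,r)$ \FTBFS\ structure is a subgraph $H\subseteq G$ with a set $E'\subseteq E(H)$ of reinforced edges, such that $|E'|\le r$, $|E(H)\setminus E'|\le b$, and
\[
\dist(s,v,H\setminus\{e\})=\dist(s,v,G\setminus\{e\})
\quad\text{for all } v\in V \text{ and } e\in E\setminus E'.
\]
\end{definition}

\runin{Breaking ties.}
Give the $i$th edge of $G$ the weight $1+2^{-i}$, for $i=1,\dots,|E|$. Distinct edge sets then have distinct weights, and a path with fewer edges is always lighter. So if $x$ and $y$ are connected in $G'\subseteq G$, there is a unique lightest $x$--$y$ path in $G'$, denoted $SP(x,y,G')$, and it is a shortest path. Distances are still measured in edges.

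\begin{observation}\label{obs:sub}
Let $P$ be a lightest path in $G'$, and let $G''\subseteq G'$ contain the subpath $P[x,y]$. Then $P[x,y]=SP(x,y,G'')$.
\end{observation}
\begin{proof}
A lighter $x$--$y$ path in $G''$ could be substituted for $P[x,y]$ in $P$.
\end{proof}

In particular, the lightest paths from $s$ in $G'$ form a BFS tree of the component of $s$, which we denote by $\BFS(G')$.

\runin{The tree and the replacement paths.}
Let $T_0=\BFS(G)$, rooted at $s$, and let $\depth(v)=\dist(s,v,G)$. Write $\pi(x,y)$ for the $x$--$y$ path in $T_0$, and $T_0(u)$ for the set of descendants of $u$. Every vertex counts as its own ancestor and descendant. For $u\ne s$, let $e_u$ be the edge joining $u$ to its parent. For an ancestor $a$ of $u$, the \emph{layer of $u$ under $a$} is
\[
L(a,u)=\{z\in T_0(a)\mid \depth(z)=\depth(u)\}.
\]

For $v\neq s$, the \emph{replacement path} $P_{v,e}$ is $SP(s,v,G\setminus\{e\})$, when it exists. By Observation~\ref{obs:sub}, $P_{v,e}=\pi(s,v)$ whenever $e\notin\pi(s,v)$. For $F\subseteq E$, let $\Last(v,F)$ be the set of last edges of the existing paths $P_{v,e}$ with $e\in F$.

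\section{Algorithm}

Put $\Lambda=\lceil\log n\rceil$ and $q=\lceil\sqrt n\,\rceil$. This section describes the construction behind the following theorem, and Section~\ref{sec:analysis} proves it.

\begin{theorem}\label{thm:main}
For every $n$-vertex graph $G$, source $s$ and integer $k\ge1$, one can construct in polynomial time a $(b,r)$ \FTBFS\ structure with
\[
r\le n\Lambda/k\qquad\text{and}\qquad b\le n\bigl(2+\min\{k\Lambda,\,2q\}\bigr).
\]
\end{theorem}

Define $\rank(u)=\lfloor\log|T_0(u)|\rfloor$. Every $u\ne s$ has fewer than $n$ descendants, so its rank is one of $0,\dots,\Lambda-1$. Let $\Top(u)$ be the highest ancestor of $u$ that has the same rank as $u$, and write $L(u)=L(\Top(u),u)$.

\runin{Phase (S1): Reinforcement.}
Reinforce the tree edges whose layer is wide:
\[
E'=\{e_u\mid u\ne s,\ |L(u)|\ge k\}.
\]

\runin{Phase (S2): Backup.}
Add a BFS tree for the failure of each remaining tree edge:
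\[
H=T_0\ \cup\bigcup_{e\in E(T_0)\setminus E'}\BFS(G\setminus\{e\}).
\]

\section{Analysis}\label{sec:analysis}

\subsection{A Basic Replacement Path Property}

\begin{lemma}\label{lem:layer}
Let $u\neq v$ be an ancestor of $v$, let $a$ be an ancestor of $u$, and let $F=\{e_x\mid x\in\pi(a,u),\ x\ne s\}$. Then $|\Last(v,F)|\le|L(a,u)|+1$.
\end{lemma}
\begin{proof}
Consider $P=P_{v,e}$ with $e\in F$, and let $z$ be the last vertex of $P$ with $\depth(z)\le\depth(u)$. Then $z\ne v$. Since depth grows by at most one along an edge, $\depth(z)=\depth(u)$. Every edge of $P[z,v]$ has an endpoint deeper than $u$, so $P[z,v]$ avoids $F$.

\emph{Case 1: $z\in T_0(a)$.} Then $z\in L(a,u)$, and $P[z,v]=SP(z,v,G\setminus F)$ by Observation~\ref{obs:sub}. The last edge of $P$ is thus determined by $z$. This case yields at most $|L(a,u)|$ last edges.

\emph{Case 2: $z\notin T_0(a)$.} No ancestor of $z$ lies in $T_0(a)$, so $\pi(s,z)$ avoids $F$, and in particular avoids $e$. By Observation~\ref{obs:sub}, $P[s,z]=SP(s,z,G\setminus\{e\})=\pi(s,z)$. Hence all of $P$ avoids $F$, and $P=SP(s,v,G\setminus F)$ by the same observation. This path does not depend on $e$, so this case yields at most one last edge.
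\end{proof}

\subsection{Size Bound}

\begin{lemma}\label{lem:size}
$|E(H)|\le n\bigl(2+\min\{k\Lambda,\,2q\}\bigr)$.
\end{lemma}
\begin{proof}
Let $F_v$ be the set of unreinforced edges of $\pi(s,v)$. An edge of $H$ outside $T_0$ is the last edge of some $P_{v,e}$ with $e\notin E'$. Here $e\in F_v$, since otherwise $P_{v,e}=\pi(s,v)$. It therefore suffices to show, for each $v\ne s$, that $|\Last(v,F_v)|$ is at most $k\Lambda+1$ and at most $2q+1$.

For the first bound, fix a rank, and consider the vertices $x\ne v$ of this rank with $e_x\in F_v$. If there are any, let $u$ be the deepest. All of them lie on $\pi(\Top(u),u)$, and $|L(u)|\le k-1$ because $e_u\notin E'$. By Lemma~\ref{lem:layer} with $a=\Top(u)$, their edges $e_x$ together yield at most $k$ last edges. There are $\Lambda$ ranks, and the failure of $e_v$ yields at most one more last edge.

For the second bound, we may assume $\depth(v)>q$, since otherwise $|F_v|\le q$. The $q$ nearest proper ancestors of $v$ have distinct depths, so one of them, $u$, satisfies $|L(s,u)|\le n/q\le q$. By Lemma~\ref{lem:layer} with $a=s$, the edges of $\pi(s,u)$ yield at most $q+1$ last edges. The path $\pi(u,v)$ has at most $q$ edges, and each yields at most one.
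\end{proof}

\subsection{Bounding the Number of Reinforced Edges}

\begin{lemma}\label{lem:reinf}
$|E'|\le n\Lambda/k$.
\end{lemma}
\begin{proof}
We claim that $L(u)\cap L(u')=\emptyset$ for distinct vertices $u,u'$ of the same rank $\rho$. Suppose that $z$ lies in both sets. Then $u$ and $u'$ have equal depth, so $T_0(u)$ and $T_0(u')$ are disjoint. Both $\Top(u)$ and $\Top(u')$ are ancestors of $z$, so the higher of the two, call it $a$, is an ancestor of both $u$ and $u'$. Hence $|T_0(a)|\ge 2^\rho+2^\rho$, contradicting $\rank(a)=\rho$.

It follows that each of the $\Lambda$ ranks has at most $n/k$ vertices $u$ with $|L(u)|\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e\in E\setminus E'$. Then $H\setminus\{e\}$ contains $T_0$ if $e\notin T_0$, and contains $\BFS(G\setminus\{e\})$ otherwise. In both cases it preserves the distances from $s$ in $G\setminus\{e\}$. Lemmas~\ref{lem:size} and~\ref{lem:reinf} bound $b$ and $r$. The algorithm computes the sets $L(u)$ and at most $n$ shortest-path trees, with weights of $O(|E|)$ bits, so it runs in polynomial time.
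\end{proof}

\begin{corollary}\label{cor:eps}
For every $\epsilon\in(0,1]$, one can construct in polynomial time a $(b,r)$ \FTBFS\ structure with either of the following guarantees, where the implied constants are absolute:
\begin{description}
\item[(a)] $r=O(n^{1-\epsilon}\log n)$ and $b=O(\min\{n^{1+\epsilon}\log n,\ n^{3/2}\})$;
\item[(b)] $r\le n^{1-\epsilon}$ and $b=O(\min\{n^{1+\epsilon}\log^2 n,\ n^{3/2}\})$.
\end{description}
In particular, {\rm(\ref{eq:old1})} and {\rm(\ref{eq:old2})} hold.
\end{corollary}
\begin{proof}
Take $k=\lceil n^\epsilon\rceil$ for (a), and $k=\lceil n^\epsilon\rceil\Lambda$ for (b). Part (a) implies (\ref{eq:old1}). Part (b) implies (\ref{eq:old2}), because $(\epsilon')^{-1}n^{1+\epsilon'}\log n=(\epsilon\epsilon')^{-1}n^{1+\epsilon}\log^2 n$ and
\[
\epsilon\epsilon'=\epsilon^2+\frac{\epsilon\log(1/\epsilon)}{\log n}+\frac{\epsilon\log\log n}{\log n}\le3. \qedhere
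\]
\end{proof}

\section{Lower Bound}

For completeness, we prove that the tradeoff is tight up to logarithmic factors. Apart from the choice of constants, the construction is that of \cite[Thm.~5.1]{PP15}, which joins copies of the graph of \cite{PP13}.

\begin{theorem}[Parter and Peleg]\label{thm:lb}
Let $\sqrt n\le r\le n/5$. There is an $n$-vertex graph with a source $s$ in which every $(b,r)$ \FTBFS\ structure has $b\ge n^2/(300r)$.
\end{theorem}
\begin{proof}
Let $d=\lfloor n/(5r)\rfloor$, so that $n/(10r)\le d\le r/5$. A \emph{gadget} has three parts:
\begin{itemize}
\item a path $s=u_0,u_1,\dots,u_d$;
\item for each $i=1,\dots,d$, a new path of $2(d-i)+1$ edges from $u_{i-1}$ to a new vertex $z_i$;
\item a set $X$ of $d^2$ new vertices, each adjacent to $u_d$ and to all of $z_1,\dots,z_d$.
\end{itemize}
It has $d+2d^2\le3d^2$ vertices besides $s$. Take $g=\lfloor (n-1)/(3d^2)\rfloor$ gadgets that share only $s$, and attach leaves to $s$ until there are $n$ vertices. Since $3d^2(g+1)\ge n$,
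\[
gd\ \ge\ \frac{n}{3d}-d\ \ge\ \frac{5r}{3}-\frac r5\ \ge\ \frac{4r}{3}.
\]

Suppose that the edge $(u_{i-1},u_i)$ of some gadget fails, and let $x$ belong to the set $X$ of that gadget. A surviving $s$--$x$ path first enters $X$ from some $z_j$ with $j\le i$. At that point it has used
\[
(j-1)+(2(d-j)+1)+1=2d-j+1
\]
edges. So the unique shortest such path has $j=i$ and ends with the edge $(z_i,x)$. Consequently, if $(u_{i-1},u_i)$ is not reinforced, the structure contains all $d^2$ edges between $z_i$ and $X$.

The $gd$ edge sets $\{(u_{i-1},u_i)\}\cup\{(z_i,x)\mid x\in X\}$, one for each gadget and each $i$, are pairwise disjoint. At least $gd-r\ge r/3$ of them contain no reinforced edge, and each of those contributes $d^2$ backup edges. Hence $b\ge d^2r/3\ge n^2/(300r)$.
\end{proof}

For fixed $\epsilon\in(0,1/2]$ and large $n$, the choice $r=n^{1-\epsilon}$ gives $b=\Omega(n^{1+\epsilon})$. For $\epsilon>1/2$, a structure with at most $n^{1-\epsilon}$ reinforced edges is also a $(b,\sqrt n)$ structure, so $b=\Omega(n^{3/2})$.

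\end{document}
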